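\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Tight Metric Approximations of Consistent Path Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em consistent path system} $\cP$ selects one path between every two vertices of a graph, so that subpaths of selected paths are also selected. The parameter $\Delta(\cP)$ measures how close these paths can come to being geodesics of a single metric. Cizma and Linial proved that $\Delta(\cP)\le 2\sqrt n$ on $n$ vertices, and found group-invariant systems with $\Delta(\cP)\ge\tilde\Omega(\sqrt n)$. We give short, self-contained proofs of both bounds. The upper bound comes from a one-step induction. For the lower bound we route along the lines of the plane $\F_p^2$, taking steps from a parabola. This explicit system has $\Delta(\cP)=(\sqrt n-1)/4$ exactly, so the polylogarithmic gap between the two bounds disappears.
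\end{abstract}

\section{Introduction}
Imagine a road atlas that recommends one route between every two towns. We ask only that it never contradict itself: each portion of a recommended route must be the recommended route between its own ends. Such an atlas is a {\em consistent path system}. Unique shortest paths in a weighted graph always form one, but many consistent systems do not arise from any lengths \cite{CL}. Bodwin \cite{Bo} described the systems of unique shortest paths by forbidden subsystems, and Cizma and Linial \cite{CL3} showed that they are a vanishing fraction of all consistent systems.

How badly can a consistent atlas fail to be metric? Cizma and Linial \cite{CL4} define $\Delta(\cP)$ as the infimum, over all metrics on the vertices, of the worst ratio between the length of a path of $\cP$ and the distance between its ends. Their main result is that the largest value of $\Delta$ on $n$ vertices is $\sqrt n$ up to a polylogarithmic factor. We reprove it here. In Section~\ref{sec:upper} we show that every consistent system on $n$ vertices has
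\[\Delta(\cP)\le 2\sqrt n .\]
In Section~\ref{sec:lower} we exhibit, for $n=p^2$ and every prime $p\ge5$, a consistent group-invariant system with
\[\Delta(\cP)=\frac{\sqrt n-1}{4}.\]
These are Theorems 3.1 and 4.1 of \cite{CL4}, the second in a stronger form. The extremal value is therefore $\Theta(\sqrt n)$, which answers the first question in \cite[Open Problem 6.1]{CL4} up to a constant factor. We do not revisit the results of \cite{CL4} on the algebraicity and computation of $\Delta$.

The outline of our lower bound is that of \cite[Lemma 4.2]{CL4}: route along multiples of a generator, average the metric over the group, and bypass a long route by a short word in the generators. In \cite{CL4} the generators are random elements of a cyclic group. One must then exclude collisions between their multiples and invoke a theorem on random Cayley graphs \cite{AR}, and the resulting bound is $\Omega(\sqrt n/\log^4 n)$. In the plane both tasks are immediate. Multiples do not collide because two lines meet at most once, and a bypass with two steps comes from the identity $a^2-b^2=(a-b)(a+b)$. The parabola is a classical Sidon set, going back to Erd\H{o}s and Tur\'an \cite{ET}, and its use in building Cayley graphs of small diameter is well known (see \cite{PZ}).

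The idea behind the upper bound, to peel off long paths and make their edges cheap, is also from \cite{CL4}. A similar path cover appears in \cite{BDG}, following \cite{KP}. Our contribution to this half is an induction on vertex sets, which replaces the edge-by-edge analysis of a growing forest.

\section{Definitions and Background}\label{sec:background}
Paths are simple and are identified with their reversals. We write $|P|$ for the number of edges of $P$. A {\em path system} $\cP$ in a connected graph with vertex set $V$ consists of one $uv$-path $P_{u,v}$ for each pair $u,v\in V$, where $P_{u,u}$ is a single vertex. It is {\em consistent} if, whenever $x,y$ lie on $P\in\cP$, the part of $P$ between them is $P_{x,y}$. In that case the common vertices of any two paths of $\cP$ are consecutive on each of them.

For a metric $\rho$ on $V$ and a path $P=(x_0,\dots,x_k)$, put $\rho(P)=\sum_{i=1}^k\rho(x_{i-1},x_i)$.

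\begin{definition}[\cite{CL4}]
Let $\alpha\ge1$. The system $\cP$ is {\em $\alpha$-metric} if some metric $\rho$ on $V$ satisfies
\begin{equation}\label{eq:alpha}
\rho(P_{u,v})\le\alpha\,\rho(u,v)\qquad\text{for all }u,v\in V.
\end{equation}
The infimum of all such $\alpha$ is denoted by $\Delta(\cP)$.
\end{definition}

Our groups are abelian and written additively. A path system in a Cayley graph of a group $G$ is {\em $G$-invariant} if $P_{u+z,v+z}=P_{u,v}+z$ for all $u,v,z\in G$.

\section{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $\cP$ is a consistent path system on $n$ vertices, then $\Delta(\cP)\le2\sqrt n$.
\end{theorem}

We will read the metric off a coloring of the vertices. Given a coloring of a set $U\subseteq V$ and a path $P$, list the colors of the vertices of $U$ in the order in which $P$ visits them. A {\em run} of $P$ is a maximal block of consecutive equal entries in this list.

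\begin{lemma}\label{lem:color}
Every $U\subseteq V$ has a coloring in which each color class lies on a path of $\cP$, and each path of $\cP$ has at most $2\sqrt{|U|}$ runs.
\end{lemma}

\begin{proof}
We use induction on $k=|U|$. If no path of $\cP$ has more than $2\sqrt k$ vertices in $U$, give all vertices of $U$ different colors. This covers $k=0$.

Otherwise some $Q\in\cP$ has more than $2\sqrt k$ vertices in $U$, so fewer than $(\sqrt k-1)^2$ vertices of $U$ lie off $Q$. Color these by induction, and give one new color to the vertices of $U$ on $Q$. Any $P\in\cP$ meets $Q$ in consecutive vertices, so the new color enters the list of $P$ as at most one block. This block adds one run and splits at most one old run in two. Hence $P$ has at most $2(\sqrt k-1)+2=2\sqrt k$ runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Color $V$ as in the lemma and set
\[
\rho(u,v)=\begin{cases}|P_{u,v}|/n&\text{if all vertices of $P_{u,v}$ have the same color},\\ 1&\text{otherwise.}\end{cases}
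\]
This is a metric. Indeed, as $\rho\le1$, the inequality $\rho(u,w)\le\rho(u,v)+\rho(v,w)$ needs checking only when $P_{u,v}$ and $P_{v,w}$ are both monochromatic. Then $u,v,w$ share a color, so they lie on one path of $\cP$. By consistency $P_{u,w}\subseteq P_{u,v}\cup P_{v,w}$. Thus $P_{u,w}$ is monochromatic and $|P_{u,w}|\le|P_{u,v}|+|P_{v,w}|$.

Each edge of a path of $\cP$ is itself in $\cP$, so it has length $1/n$ if its ends share a color, and length $1$ if not. If $P_{u,v}$ is monochromatic, then $\rho(P_{u,v})=\rho(u,v)$. Otherwise $\rho(u,v)=1$, and $P_{u,v}$ has at most $2\sqrt n-1$ edges of length $1$ and fewer than $n$ edges of length $1/n$. So $\rho(P_{u,v})\le2\sqrt n\,\rho(u,v)$ in both cases.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $p\ge5$ be prime, let $G=\F_p^2$, and let $n=|G|=p^2$. There is a consistent $G$-invariant path system $\cP$ in a Cayley graph of $G$ with
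\[\Delta(\cP)=\frac{p-1}{4}=\frac{\sqrt n-1}{4}.\]
\end{theorem}

We first describe the system. Write $p=2m+1$ and $\gamma(t)=(t,t^2)$, and let
\[X=\{\gamma(t):t\in\F_p,\ t\ne0\}\cup\{(1,0),(0,1)\}.\]
Since $\gamma(t)$ has slope $t$, the set $X$ contains exactly one vector in each direction. Let $\Gamma$ be the Cayley graph of $G$ with generators $X\cup -X$. Every line of the plane $G$ induces a $p$-cycle $(x,x+g,x+2g,\dots)$ in $\Gamma$, where $g\in X$ is the direction of the line. For $u\neq v$, define
\begin{center}
$P_{u,v}$ $=$ the shorter of the two arcs from $u$ to $v$ on the line through $u$ and $v$.
\end{center}
There are no ties, since $p$ is odd. The system is consistent, because a subarc of a shorter arc is a shorter arc of the same line. It is $G$-invariant, because translations carry these cycles to one another.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a metric $\rho$ satisfies \eqref{eq:alpha}. For $z\in G$ put
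\[N(z)=\sum_{x\in G}\rho(x,x+z).\]
Summing $\rho(x+z,x+y)\le\rho(x,x+y)+\rho(x,x+z)$ over $x$ gives
\begin{equation}\label{eq:sub}
N(y-z)\le N(y)+N(z).
\end{equation}
Choose $t\in\F_p$ to maximize $N(\gamma(t))$, and let $g=\gamma(t)$. As $N$ is positive except at the origin, $t\ne0$ and $N(g)>0$.

The path $P_{x,x+mg}$ consists of $m$ steps, each equal to $g$. Summing \eqref{eq:alpha} for these paths over $x\in G$ gives
\begin{equation}\label{eq:long}
m\,N(g)\le\alpha\,N(mg).
\end{equation}
Yet two steps suffice to reach $mg$. Since $p$ is odd, there are $a,b\in\F_p$ with $a-b=mt$ and $a+b=t$, and then
\[\gamma(a)-\gamma(b)=\bigl(a-b,\ (a-b)(a+b)\bigr)=(mt,mt^2)=mg.\]
By \eqref{eq:sub} and the choice of $t$, we get $N(mg)\le2N(g)$. Now \eqref{eq:long} yields $\alpha\ge m/2=(p-1)/4$.

To see that this value is attained, take $\rho$ to be the graph metric of $\Gamma$. If $u,v$ are adjacent, then $P_{u,v}$ is the edge $uv$. If they are distinct and non-adjacent, then $\rho(u,v)\ge2$ and $\rho(P_{u,v})\le m$. As $m\geq 2$, \eqref{eq:alpha} holds with $\alpha=m/2$.
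\end{proof}

Passing to a maximizing generator is essential here. The estimate in \cite[Lemma 4.2]{CL4} loses a factor equal to the number of generators, and we use about $\sqrt n$ of them.

\begin{corollary}\label{cor:all}
Let $\Delta_n$ be the maximum of $\Delta(\cP)$ over all consistent path systems on $n$ vertices. For every $n\ge25$,
\[\frac{\sqrt n-2}{8}\le\Delta_n\le2\sqrt n.\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. By Bertrand's postulate, the largest prime $p\le\sqrt n$ exceeds $\sqrt n/2$. Add $n-p^2$ vertices to the system of Theorem~\ref{thm:main}, and join each of them to every other vertex by a path with one edge. The enlarged system is consistent, and a metric satisfying \eqref{eq:alpha} for it restricts to one for the original system. Hence $\Delta_n\ge(p-1)/4$.
\end{proof}

\section{Open Questions}
By the prime number theorem, the prime in the last proof is $(1-o(1))\sqrt n$. So $\Delta_n/\sqrt n$ lies between $\frac14-o(1)$ and $2$.

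\begin{open}
Does $\Delta_n/\sqrt n$ converge, and if so, to what?
\end{open}

Our construction exploits the many subgroups of $\F_p^2$, whereas the one in \cite{CL4} lives in a group with no nontrivial proper subgroup.

\begin{open}
For prime $n$, are there consistent $\mathbb{Z}_n$-invariant path systems with $\Delta(\cP)\ge\Omega(\sqrt n)$?
\end{open}

\end{document}
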